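\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{prop}[The]{Proposition}
\newtheorem{lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[The]{Example}
\newtheorem{Nots}[The]{Notations}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Est}{E_{\mathrm{st}}}
\newcommand{\hst}{h_{\mathrm{st}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pr}{\noindent\textit{Proof.}\ }

\begin{document}

\title{Negative stringy Hodge numbers on a Schubert variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Batyrev's conjecture on the non-negativity of stringy Hodge numbers fails
for Schubert varieties of type A, even for those which are Fano, terminal and locally
factorial. It holds for Schubert varieties in a cominuscule $G/P$. Both results come from
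a product formula for the stringy $E$-function of a Gorenstein Schubert variety, valid in
every type.
\end{abstract}

\maketitle

\section*{Introduction}

The singularities of Schubert and Richardson varieties are usually measured by
multiplicities or by Kazhdan--Lusztig polynomials. Balan \cite{Bal} proved that, in a
cominuscule $G/P$, the multiplicity of any point of a Richardson variety is the product of
two Schubert multiplicities. Knutson, Woo and Yong \cite{KWY} then reduced local questions
on Richardson varieties to Schubert varieties in every $G/P$. Here we study a third
measure of these singularities, which is built from the discrepancies of a resolution.

To a complex projective variety $X$ with Gorenstein canonical singularities, Batyrev
\cite{Bat} attached a rational function $\Est(X;x,y)$, its \emph{stringy $E$-function}.
When it is a polynomial, one writes
\[
\Est(X;x,y)=\sum_{i,j}(-1)^{i+j}\,\hst^{i,j}(X)\,x^iy^j .
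\]
These \emph{stringy Hodge numbers} satisfy Poincar\'e duality, and they are the Hodge
numbers of a crepant resolution if there is one. Batyrev conjectured that they are always
non-negative (\cite{Bat}, Conjecture~3.10). This is true for quotient singularities
\cite{Ya}, for toric varieties \cite{MP}, and in dimension at most three \cite{SV}.
Satriano and Usatine \cite{SU} have recently disproved the conjecture in its full
generality. Their example is the product of $\PP^1$ with a moduli space of vector bundles
on a curve of genus three, and it involves the cohomology of that curve.

Schubert varieties are close to the toric case: they are paved by affine spaces, and a
solvable group acts on them with finitely many orbits. We prove that the conjecture fails
for them nevertheless, and by a wide margin.

We first set up some notation. Let $G$ be a simply connected complex semi-simple group,
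and let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic
subgroup. We write $R^+$ for the set of positive roots, $\rho$ for their half-sum, $W$ for
the Weyl group, and $W^P$ for the set of minimal representatives of $W/W_P$. The orbits of
$e_w=wP$ under $B$ and under the opposite Borel subgroup $B^-$ are $C_w$ and $C^w$. Their
closures are $X_w$ and $X^w$, and $X_w^v=X_w\cap X^v$. The line bundle $L(\lambda)$ is
normalized to be globally generated when $\lambda$ is dominant. Finally, we set
\[
I(w)=\{\beta\in R^+\mid w\beta<0\},\qquad q=xy,\qquad [k]=1+q+\dots+q^{k-1},
\]
and $[k]!=[1][2]\cdots[k]$. Our main result is the following.

\begin{The}\label{main}
For every integer $M\ge433$, there is a Schubert variety $X$ in $SL_{18M+18}/B$ which is
Fano, terminal and locally factorial, and whose stringy $E$-function is a polynomial
in~$q$ satisfying
\begin{equation}\label{mass}
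\sum_i\bigl|\hst^{i,i}(X)\bigr|\ \ge\ \Bigl(\frac54\Bigr)^{M^2-432M-432}\
\sum_i\hst^{i,i}(X)\ >\ 0 .
\end{equation}
In particular, $\hst^{i,i}(X)<0$ for some $i$.
\end{The}

Thus, as $M$ grows, the sum of the negative stringy Hodge numbers becomes asymptotically
equal, in absolute value, to the sum of the positive ones. To our knowledge, these are the
first counterexamples which are paved by affine spaces. Their dimension is very large, and
we do not know the smallest dimension of a Schubert counterexample.

The theorem rests on a general formula. In it, $\sigma_m(X)$ denotes the contribution of a
point $m$ to $\Est(X)$; the definition is recalled in Section~\ref{stringy}.

\begin{The}\label{formula}
Let $w\in W^P$. Assume that $X_w$ is Gorenstein, with anticanonical bundle $L(\mu)$, and
set $a_\beta=\langle\mu-\rho,\beta^\vee\rangle$ for $\beta\in I(w)$. Then
\begin{equation}\label{product}
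\Est(X_w)=\prod_{\beta\in I(w)}\frac{[a_\beta+1]}{[a_\beta]} .
\end{equation}
Moreover, if $X_w$ and $X^v$ are Gorenstein at a point $m\in X_w^v$, then so is $X_w^v$,
and
\begin{equation}\label{richardson}
\sigma_m(X_w^v)=\sigma_m(X_w)\,\sigma_m(X^v).
\end{equation}
\end{The}

Equality (\ref{richardson}) is the stringy counterpart of Balan's formula, and we deduce
it from \cite{KWY}. For Gorenstein Schubert varieties, its factors are computed in
Proposition~\ref{local}. The cominuscule case again turns out to be well behaved:

\begin{The}\label{comin}
Batyrev's conjecture holds for all Gorenstein Schubert varieties in a cominuscule $G/P$.
\end{The}

For $X_w=G/B$, formula (\ref{product}) is the Kostant--Macdonald identity \cite{Mac}. The
discrepancy computation behind it is standard: it is used in \cite{AS}, and by Rim\'anyi
and Weber \cite{RW}, whose recursion for the elliptic classes of Schubert pairs is the
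closest earlier result. For Grassmannians, Theorem~\ref{comin} also follows from
Zelevinsky's small resolutions \cite{Ze}.

The idea for Theorem~\ref{main} is that, on the unit circle, the modulus of a polynomial
with non-negative coefficients is largest at $q=1$. The polynomial $f=[20][6]/([4][5])$
does not have this property. We construct a permutation for which (\ref{product}) consists
of $M^2$ copies of $f$ and only $O(M)$ other factors, too few to compensate.

Section~\ref{coordinates} describes the strata and the discrepancies of the
Bott--Samelson resolution. In Section~\ref{unity} we define the permutation and deduce
Theorem~\ref{main} from its properties, which are listed in Proposition~\ref{key}.
Theorem~\ref{formula} is proved in Section~\ref{stringy}, and Proposition~\ref{key} in
Section~\ref{proofkey}. The Appendix contains the proof of Theorem~\ref{comin}.

\section{The Bott--Samelson resolution}\label{coordinates}

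Schubert varieties are normal and Cohen--Macaulay, with rational singularities
(\cite{BK}, Chapter~3). Hence the Gorenstein ones have canonical singularities. Every line
bundle on $X_w$ is the restriction of some $L(\mu)$, where $\mu$ is a character of $P$
(\cite{Mat}, \S XII).

Let $w\in W^P$, and fix a reduced word $w=s_1\cdots s_\ell$, where $s_j$ is the reflection
in the simple root $\alpha_j$. The elements of $I(w)$ are the $\ell$ distinct roots
\[
\beta_j=s_\ell\cdots s_{j+1}(\alpha_j).
\]
Call \emph{$s_j$-line} a fibre of the $\PP^1$-bundle $G/B\to G/P_{\alpha_j}$, where
$P_{\alpha_j}$ is the minimal parabolic subgroup attached to $\alpha_j$. Let $Z$ be the
variety of sequences $(F_0,\dots,F_\ell)$ in $G/B$ such that $F_0=B$, and such that
$F_{j-1}$ and $F_j$ lie on a common $s_j$-line for each $j$. Define $\varphi:Z\to G/B$ by
$\varphi(F_\bullet)=F_\ell$, and let $Z_j$ be the divisor $\{F_j=F_{j-1}\}$.

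We use the following facts (\cite{BK}, \S2.2). The variety $Z$ is smooth and projective,
and $\varphi$ induces a resolution $\pi:Z\to X_w$ which maps $Z\setminus\bigcup Z_j$
isomorphically onto $C_w$. The divisor $\sum Z_j$ has simple normal crossings, the $Z_j$
form a basis of $\Pic Z$, and
\begin{equation}\label{KZ}
\cO(K_Z)=\cO\Bigl(-\sum_j Z_j\Bigr)\otimes\varphi^*L(-\rho).
\end{equation}

\begin{Nots}
For $J\subset\{1,\dots,\ell\}$, let $Z_J^\circ$ be the set of points which lie on $Z_j$
exactly when $j\in J$. Let $D(w)$ be the set of $\beta\in I(w)$ such that $ws_\beta$
belongs to $W^P$ and has length $\ell-1$.
\end{Nots}

The varieties $X_{ws_\beta}$ with $\beta\in D(w)$ are the components of
$X_w\setminus C_w$. Since $C_w$ is an affine space, they form a basis of the divisor class
group of $X_w$. If $\beta_j\in D(w)$, then $\pi$ maps $Z_j$ birationally onto
$X_{ws_{\beta_j}}$. Otherwise $Z_j$ is exceptional.

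\begin{lem}\label{strata}
The variety $Z_J^\circ$ is an iterated $\A^1$-bundle of dimension $\ell-|J|$.
\end{lem}

\pr Given $F_{j-1}$, the point $F_j$ equals $F_{j-1}$ if $j\in J$. Otherwise it ranges
over a projective line with one point removed.~$\square$

\begin{lem}[Chevalley's formula]\label{chevalley}
For every weight $\lambda$, we have
$\varphi^*L(\lambda)=\cO\bigl(\sum_j\langle\lambda,\beta_j^\vee\rangle Z_j\bigr)$.
\end{lem}

\pr Let $\varphi'(F_\bullet)=F_{\ell-1}$. Forgetting $F_\ell$ makes $Z$ a $\PP^1$-bundle,
of which $Z_\ell$ is a section with normal bundle $\varphi^*L(\alpha_\ell)$. The line
bundles
\[
\varphi^*L(\lambda)\qquad\text{and}\qquad
\varphi'^*L(s_\ell\lambda)\otimes
\cO\bigl(\langle\lambda,\alpha_\ell^\vee\rangle Z_\ell\bigr)
\]
have the same degree on the fibres and the same restriction to this section. They are
therefore isomorphic, and we conclude by induction on $\ell$.~$\square$

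\begin{prop}\label{discrepancy}
Let $\mu$ be a character of $P$, and set $a_\beta=\langle\mu-\rho,\beta^\vee\rangle$. Then
$X_w$ is Gorenstein with anticanonical bundle $L(\mu)$ if and only if $a_\beta=1$ for all
$\beta\in D(w)$. In this case,
\begin{equation}\label{disc}
K_Z-\pi^*K_{X_w}=\sum_j(a_{\beta_j}-1)Z_j .
\end{equation}
\end{prop}

\pr Push (\ref{KZ}) and Lemma~\ref{chevalley} forward by $\pi$. In the class group of
$X_w$, this gives
\begin{equation}\label{classes}
-K_{X_w}=\sum_{\beta\in D(w)}\bigl(1+\langle\rho,\beta^\vee\rangle\bigr)X_{ws_\beta},
\qquad
L(\mu)=\sum_{\beta\in D(w)}\langle\mu,\beta^\vee\rangle X_{ws_\beta}.
\end{equation}
The first assertion follows, since $X_w$ is Cohen--Macaulay. By (\ref{KZ}) and
Lemma~\ref{chevalley}, the two sides of (\ref{disc}) are linearly equivalent. Both are
supported on $\bigcup Z_j$, and the $Z_j$ are independent in $\Pic Z$, so the two sides
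are equal.~$\square$

\begin{Ex}\label{SLn}
Let $G=SL_n$ and $P=B$. To $w\in S_n$ we attach its \emph{inversion poset} on
$\{1,\dots,n\}$:
\[
i\prec j\iff i<j\ \text{ and }\ w(i)>w(j).
\]
Then $I(w)=\{\varepsilon_i-\varepsilon_j\mid i\prec j\}$. Such a root lies in $D(w)$ if
and only if there is no $k$ with $i<k<j$ and $w(i)>w(k)>w(j)$, that is, if and only if $j$
covers $i$.

Suppose that this poset has a \emph{rank function}: an integer-valued function $h$ with
$h(j)=h(i)+1$ whenever $j$ covers $i$. Proposition~\ref{discrepancy} then applies with
\begin{equation}\label{rank}
\mu=\rho-\sum_ih(i)\varepsilon_i,\qquad a_{\varepsilon_i-\varepsilon_j}=h(j)-h(i),
\end{equation}
so $X_w$ is Gorenstein (\textit{cf.}\ \cite{WY}).
\end{Ex}

\section{Roots of unity and proof of Theorem~\ref{main}}\label{unity}

Let $K$ be a non-empty finite multiset of integers $\ge2$, with largest element $L$, and
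let $M\ge1$. Denote by $\nu_k$ the number of occurrences of $k$ in $K$, and set
$n=M+(L-1)+M|K|$. We define $w=w_{K,M}\in S_n$ by writing its values from left to right:
\begin{itemize}
\item first write $n-M+1,\dots,n$, in increasing order;
\item then, for $j=1,\dots,L-1$, write the largest unused value, followed by the
$M\nu_{j+1}$ smallest unused values in increasing order.
\end{itemize}
For instance, $K=\{2\}$ and $M=2$ give $w=45312$.

\begin{prop}\label{key}
Let $w=w_{K,M}$, and consider $X_w\subset SL_n/B$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $X_w$ is Gorenstein and locally factorial.
\item $X_w$ is terminal.
\item $X_w$ is Fano.
\item With products over $K$ taken with multiplicity,
\[
\Est(X_w)=\Bigl(\prod_{k\in K}\frac{[k+1]}{[k]}\Bigr)^{M^2}
\Bigl([L]\prod_{k\in K}[k]\Bigr)^{M}\,[L-1]!\ .
\]
\end{enumerate}
\end{prop}

This will be proved in Section~\ref{proofkey}.

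\medskip
\noindent\emph{Proof of Theorem~\ref{main}.}
Let $K$ consist of $4,5,\dots,19$, together with a second copy of $5$. Then $|K|=17$,
$L=19$ and $n=18M+18$. Let $X=X_w$ with $w=w_{K,M}$. The first product in (d) telescopes,
and we obtain
\[
\Est(X)=f(q)^{M^2}g(q),\qquad f=\frac{[20]\,[6]}{[4]\,[5]},
\]
where $g$ is a product of $n$ factors $[k]$ with $1\le k\le19$. The polynomials $[4]$ and
$[5]$ are coprime, and both divide $[20]$. Hence $f$ and $\Est(X)$ are polynomials in $q$.

We compare their values at $1$ and at $\zeta=\exp(14\pi\sqrt{-1}/29)$. For $1\le k\le28$,
\[
\bigl|[k](\zeta)\bigr|=\frac{|\sin(7k\pi/29)|}{\sin(7\pi/29)}
\ \ge\ \sin\frac{\pi}{29}\ >\ \frac1{10}.
\]
Since $[k](1)=k$ and $190<(5/4)^{24}$, it follows that
\[
|g(\zeta)|\ \ge\ 190^{-n}g(1)\ \ge\ (5/4)^{-24n}g(1).
\]
Modulo $29$, the numbers $7\cdot20$, $7\cdot6$, $7\cdot4$, $7\cdot5$ are $-5$, $13$, $-1$,
$6$. Therefore
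\[
|f(\zeta)|=\frac{\sin(5\pi/29)\,\sin(13\pi/29)}{\sin(\pi/29)\,\sin(6\pi/29)}
>\frac{0.515\times0.986}{0.109\times0.606}>7.5=\frac54\,f(1).
\]
By the triangle inequality,
\[
\sum_i\bigl|\hst^{i,i}(X)\bigr|\ \ge\ |f(\zeta)|^{M^2}|g(\zeta)|
\ \ge\ \Bigl(\frac54\Bigr)^{M^2-24n}f(1)^{M^2}g(1).
\]
This is (\ref{mass}), because $f(1)^{M^2}g(1)=\sum_i\hst^{i,i}(X)$ and $24n=432M+432$. For
$M\ge433$ the exponent is positive, so the $\hst^{i,i}(X)$ cannot all be
non-negative.~$\square$

\section{Stringy invariants and proof of Theorem~\ref{formula}}\label{stringy}

We write $E(Y)$ for the Hodge--Deligne polynomial of a variety $Y$. It is additive over
locally closed decompositions and multiplicative in Zariski locally trivial fibrations,
and $E(\A^1)=q$.

Let $X$ be Gorenstein with canonical singularities. Let $\pi:Z\to X$ be any resolution
such that $K_Z-\pi^*K_X=\sum(a_j-1)Z_j$, where $\sum Z_j$ has simple normal crossings.
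Non-exceptional components, for which $a_j=1$, are allowed. Then, by definition,
\[
\Est(X)=\sum_JE(Z_J^\circ)\prod_{j\in J}\frac1{[a_j]},\qquad
\sigma_m(X)=\sum_JE\bigl(Z_J^\circ\cap\pi^{-1}(m)\bigr)\prod_{j\in J}\frac1{[a_j]}.
\]
Both expressions are motivic integrals, and the change of variables formula shows that
they do not depend on the choices made \cite{Bat,DL}. In particular $\sigma_m(X)=1$ at a
smooth point. Taking a product of resolutions gives
\begin{equation}\label{kunneth}
\sigma_{(m,m')}(X\times X')=\sigma_m(X)\,\sigma_{m'}(X').
\end{equation}

\medskip
\noindent\textbf{Proof of (\ref{product}).}
Use the resolution of Section~\ref{coordinates}. By Proposition~\ref{discrepancy} we have
$a_j=a_{\beta_j}$, and by Lemma~\ref{strata} we have $E(Z_J^\circ)=q^{\ell-|J|}$. Hence
\[
\Est(X_w)=\sum_Jq^{\ell-|J|}\prod_{j\in J}\frac1{[a_{\beta_j}]}
=\prod_{j=1}^\ell\Bigl(q+\frac1{[a_{\beta_j}]}\Bigr),
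\]
and $q[a]+1=[a+1]$.~$\square$

\medskip
\noindent\textbf{Proof of (\ref{richardson}).}
The projection $G/B\to G/P$ is Zariski locally trivial with smooth fibre, so by
(\ref{kunneth}) we may assume $P=B$. Choose $\tau\in W$ such that $m$ lies in the open set
$\cO_\tau=\tau B^-B/B$. By \cite{KWY}, there is an isomorphism
$(\eta_1,\eta_2):\cO_\tau\to C^\tau\times C_\tau$ such that $\eta_1(z)\in Bz$ and
$\eta_2(z)\in B^-z$ for all $z$. Set $S=X_w\cap C^\tau$ and $S'=X^v\cap C_\tau$. The
isomorphism identifies the intersections of $\cO_\tau$ with $X_w$, $X^v$ and $X_w^v$ with
\[
S\times C_\tau,\qquad C^\tau\times S',\qquad S\times S',
\]
respectively. As $C_\tau$ and $C^\tau$ are smooth, $X_w^v$ is Gorenstein at $m$, and
(\ref{kunneth}) gives the result.~$\square$

\begin{Ex}
For $w=45312$, the rank function is $(0,0,1,2,2)$. Four inversions have $a_\beta=1$ and
four have $a_\beta=2$, so (\ref{product}) gives $\Est(X_w)=[3]^4$.

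This can be checked on another resolution. The variety $X_w$ is a bundle with fibre
$SL_3/B$ over the hypersurface $x_1y_1+x_2y_2+x_3y_3=0$ of $\PP^3\times\PP^3$. This
hypersurface has a single node, whose blow-up is a resolution with exceptional divisor a
four-dimensional quadric, for which $a=4$. We find again
\[
[2][3]\Bigl(q[3]^2+q[3]+\frac{(1+q^2)[3]}{[4]}\Bigr)=[3]^4 .
\]
\end{Ex}

The local invariants can be computed in the same way. Let $(T_\tau)_{\tau\in W}$ be the
standard basis of the Hecke algebra, with $T_s^2=(q-1)T_s+q$.

\begin{prop}\label{local}
If $X_w\subset G/B$ is Gorenstein, then $\sigma_m(X_w)$ is constant on each cell, and
\[
\sum_{\tau\le w}\sigma_{e_\tau}(X_w)\,T_\tau=
\Bigl(T_{s_1}+\frac1{[a_{\beta_1}]}\Bigr)\cdots
\Bigl(T_{s_\ell}+\frac1{[a_{\beta_\ell}]}\Bigr).
\]
\end{prop}

The right-hand side is a Yang--Baxter element in the sense of \cite{LLT}.

\medskip
\pr The map $Z_J^\circ\to G/B$ is $B$-equivariant, hence trivial over each cell. It
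suffices to show that $N(\tau)=E(Z_J^\circ\cap\pi^{-1}(e_\tau))$ is the coefficient of
$T_\tau$ in the ordered product $\prod_{j\notin J}T_{s_j}$.

Let $s$ be the last letter in this product, and define $N'$ in the same way with this
letter omitted. Consider the $s$-line through $e_\tau$, with $e_\tau$ removed. If
$\tau s>\tau$, it is contained in $C_{\tau s}$, so $N(\tau)=qN'(\tau s)$. If
$\tau s<\tau$, one of its points lies in $C_{\tau s}$ and the others lie in $C_\tau$, so
$N(\tau)=N'(\tau s)+(q-1)N'(\tau)$. These are the rules for right multiplication by $T_s$,
and the claim follows by induction.~$\square$

\section{Proof of Proposition~\ref{key}}\label{proofkey}

We begin by describing the inversion poset of $w=w_{K,M}$. Let $A$ be the set of the first
$M$ positions. At step $j$ of the construction, let $c_j$ be the position which receives
the largest unused value, and let $U_{j+1}$ be the set of the $M\nu_{j+1}$ positions which
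follow it.

\begin{lem}\label{poset}
The relations of the inversion poset are exactly the following:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $a\prec u$, for $a\in A$ and $u\in U_k$;
\item $a\prec c_j$, for $a\in A$ and $1\le j\le L-1$;
\item $c_j\prec u$, for $u\in U_k$ and $1\le j\le k-1$;
\item $c_i\prec c_j$, for $i<j$.
\end{enumerate}
\end{lem}

\pr The values on $A$ increase, and they exceed all the other values. The value at $c_j$
is larger than all later values. The value at a position of $U_k$ is smaller than all
later values.~$\square$

\medskip
The Hasse diagram is therefore a tree. It consists of the chain
$c_1\prec\dots\prec c_{L-1}$, with the elements of $A$ attached below $c_1$ and those of
$U_k$ attached above $c_{k-1}$. A rank function is given by
\[
h=0\ \text{ on }A,\qquad h(c_j)=j,\qquad h=k\ \text{ on }U_k .
\]

\noindent\textbf{Proof of (a).}
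By Example~\ref{SLn}, $X_w$ is Gorenstein. On a tree, an integer-valued function on the
vertices can have arbitrarily prescribed integer differences along the edges. Thus the
integers $\langle\lambda,\beta^\vee\rangle$, $\beta\in D(w)$, can be prescribed
arbitrarily by a suitable weight $\lambda$. By the second formula of (\ref{classes}),
every Weil divisor on $X_w$ is Cartier. (This is the known criterion for factoriality; see
\cite{WY,BB}.)~$\square$

\medskip
\noindent\textbf{Proof of (b).}
The exceptional divisors of $\pi$ correspond to the relations $i\prec j$ which are not
covers. For these, $h(j)-h(i)\ge2$. By (\ref{disc}) and (\ref{rank}), all their
discrepancies are positive.~$\square$

\medskip
\noindent\textbf{Proof of (c).}
From left to right, the positions are $A,c_1,U_2,c_2,U_3,\dots,c_{L-1},U_L$. Hence
$h(1)\le\dots\le h(n)$, so the weight $\mu-\rho$ of (\ref{rank}) is dominant. The
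anticanonical bundle $L(\mu)$ is therefore ample.~$\square$

\medskip
\noindent\textbf{Proof of (d).}
By (\ref{product}) and (\ref{rank}), a relation $i\prec j$ contributes the factor
$[d+1]/[d]$, where $d=h(j)-h(i)$. We go through the four kinds of relations in
Lemma~\ref{poset}.
\begin{itemize}
\item For each $k$, there are $M^2\nu_k$ relations (i) with $d=k$.
\item For a fixed $a\in A$, the relations (ii) have $d=1,\dots,L-1$, so together they
contribute $[L]$.
\item For a fixed $u\in U_k$, the relations (iii) have $d=1,\dots,k-1$, so together they
contribute $[k]$.
\item For a fixed $j$, the relations (iv) have $d=1,\dots,j-1$, so together they
contribute $[j]$.
\end{itemize}
Since $|A|=M$ and $|U_k|=M\nu_k$, the product of all these factors is the stated
expression.~$\square$

\appendix
\section*{Appendix.\ Stringy Hodge numbers in a cominuscule $G/P$}

We prove Theorem~\ref{comin}. Let $P$ be cominuscule, with fundamental weight $\omega$,
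and let $\Lambda$ be the poset of roots of its unipotent radical. For $w\in W^P$, the set
$I(w)$ is a lower order ideal of $\Lambda$, and $D(w)$ is the set of its maximal elements;
see \cite{TY}, where the posets $\Lambda$ are also drawn. If $X_w$ is Gorenstein, then
$\mu=N\omega$ for some integer $N$, and
\[
a_\beta=N\langle\omega,\beta^\vee\rangle-\langle\rho,\beta^\vee\rangle
\]
equals $1$ on the maximal elements of $I(w)$. We assume that (\ref{product}) is a
polynomial, and we show that its coefficients are non-negative.

In the first three cases, $I(w)$ is a Young diagram or a shifted Young diagram. Let $r$ be
its number of rows, and let row $i$ end in column $j_i$. Group the rows into blocks with
the same value of $j_i$, and let $r_1,\dots,r_t$ be the sizes of the blocks. The last row
of each block ends in a maximal element. Set
\[
F=[r_1]!\cdots[r_t]!,\qquad G_b=\frac{[b][b-1]\cdots[b-r+1]}{F}\quad(b\ge r).
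\]
Each $G_b$ is a Gaussian multinomial coefficient, so it has non-negative coefficients.

\medskip
\noindent\textbf{Grassmannians.}
The box $(i,j)$ has $a=N+1-i-j$. Row $i$ contributes $[N+1-i]/[N+1-i-j_i]$. The
denominators multiply to $F$, so $\Est(X_w)=G_N$.

\medskip
\noindent\textbf{Maximal orthogonal Grassmannians.}
The box $(i,j)$, $i\le j$, has $a=N+1-i-j$. Row $i$ contributes $[N+2-2i]/[N+1-i-j_i]$,
and the denominators again multiply to $F$. If $N$ is even, then
\[
\Est(X_w)=G_{N/2}\prod_{i=1}^r\bigl(1+q^{N/2+1-i}\bigr).
\]
If $N$ is odd, no numerator vanishes at $q=-1$. Polynomiality then forces $F=1$.

\medskip
\noindent\textbf{Lagrangian Grassmannians.}
The box $(i,j)$ has $a=2N-i-j$ if $i<j$, and $a=N-i$ if $i=j$. Row $i$ contributes
\[
\bigl(1+q^{N-i}\bigr)\,\frac{[N+1-i]}{[2N-i-j_i]}.
\]
If $j_r>r$, these fractions multiply to $G_N$. If $j_r=r$, then $N=r+1$. The fractions of
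the last block are then equal to $1$, and the others multiply to a Gaussian multinomial
coefficient as before.

\medskip
For the remaining cases we use the following observation. If $[b_1]\cdots[b_p]/[a]$ is a
polynomial, then it has non-negative coefficients. Indeed, for $a>1$, evaluation at a
primitive $a$-th root of unity shows that $a$ divides some $b_i$.

\medskip
\noindent\textbf{Odd quadrics.}
In type $B_n$, the poset $\Lambda$ is a chain with a single short root, for which
$a=2N-2n+1$. If $I(w)$ contains $h$ long roots, they have $a=N-1,\dots,N-h$. Moreover
$N=h+1$, whether the maximal element is long or short (in the latter case $h=n-1$). So the
long roots contribute $[h+1]$, and at most one denominator remains.

\medskip
\noindent\textbf{Even quadrics, $E_6$ and $E_7$.}
Let $h$ be the largest height of a root of $I(w)$, so that a root of height $k$ has
$a=h+1-k$. The poset $\Lambda$ has one or two roots of each height, except that in type
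$E_7$ it has three roots of height $9$. The heights with at least two roots form an
interval, which is $\{5,\dots,13\}$ in type $E_7$.

If $I(w)$ contains two roots of the same height, then it contains all the roots of
$\Lambda$ of smaller height. When these two are the only roots of their height, this holds
because $\Lambda$ has a greatest element. In type $E_7$, the ideal generated by any two
roots of height $9$ contains both roots of height $8$.

Consequently, one root of each height contributes $[h+1]$ in total, and the second roots
telescope to a single fraction. The observation therefore applies, unless the type is
$E_7$ and $I(w)$ contains the three roots of height $9$. In that case
\[
\Est(X_w)=\frac{[h+1]\,[h-3]\,[h-7]}{[a]\,[h-8]}\qquad\text{with }1\le a\le h-8,
\]
and we may assume $a\ge2$. Polynomiality forces $h-8$ to divide $h+1$ or $h-3$, which
leaves three possibilities.
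\begin{itemize}
\item $h=11$. Then $a=2$, and $\Est(X_w)=\frac{[12]}{[3]}\,\frac{[4]}{[2]}\,[8]$.
\item $h=13$. Then $a\in\{2,3\}$, and $\Est(X_w)=\frac{[10]}{[5]}\,\frac{[6]}{[a]}\,[14]$.
\item $h=17$. Then $X_w=G/P$ is smooth.
\end{itemize}
In each case the coefficients are non-negative.~$\square$

\end{document}
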